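\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbox}[2]{\begin{center}\fbox{\parbox{0.95\textwidth}{\textsc{#1}\smallskip\\ #2}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]

\title{Colorable Subgraphs and Independent Sets\\ via Sampling and Multivariate Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two extremal questions about extending a random sample of vertices to a solution. Our counting tool builds on the multivariate sampling method of Gaspers and Lee [ICALP 2017]. It exposes a solution in random order and gives bounds of the form $b^Nc^k$, where $N$ measures the universe and $k$ is the size of the solution. We prove that
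\begin{itemize}
\item every graph on $n$ vertices has $O((2-\eps)^n)$ maximal induced $3$-colorable subgraphs, for an absolute constant $\eps>0$, and
\item for every $p\in(0,1)$ there are arbitrarily large graphs, with independence number at least $pn/1230$, in which a random vertex set of density $p$ contains a \emph{maximum} independent set with probability $1-o(1)$.
\end{itemize}
Bounds of the first kind were known for one and two colors. The second result disproves a conjecture of Alon, Friedgut, Kalai and Kindler, which predicts that a linear independence number drops by a linear amount when a random half of the vertices is deleted. It also closes a natural route from three colors to an arbitrary number of colors.
\end{abstract}

\section{Introduction}

A recurring task in extremal graph theory is to decide whether a family of vertex sets is exponentially smaller than the family of all $2^n$ sets. The classical example is the theorem of Moon and Moser \cite{MM} that a graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets. Bounds of this kind have been used in graph coloring since the work of Lawler \cite{Lawler}.

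More generally, call a vertex set \emph{$r$-colorable} if it induces an $r$-colorable subgraph, and \emph{maximal} if no proper superset is $r$-colorable. Write $\alpha(G)$ for the independence number of $G$. A \emph{$p$-sample} is a random set containing each vertex independently with probability $p$. We consider the following two statements.

\qbox{The $2^n$ barrier for $r$ colors}{There is an $\eps>0$ such that every graph on $n$ vertices has $O((2-\eps)^n)$ maximal $r$-colorable sets.}

\qbox{Conjecture of Alon, Friedgut, Kalai and Kindler \cite{AFKK,FKK}}{For every $\delta>0$ there is an $\eps>0$ with the following property. If $G$ has $n$ vertices, $\alpha(G)\ge\delta n$, and $W$ is a $\frac12$-sample, then $\E[\alpha(G[W])]\le\alpha(G)-\eps n$.}

Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS} showed how to count solutions by sampling a part of one and bounding the number of ways to add $k$ more elements. Their method breaks the $2^n$ barrier for graph classes with finitely many forbidden induced subgraphs. This does not include the $r$-colorable graphs for $r\ge2$. Gaspers and Lee \cite{GL} allowed the bound on the extensions to be exponential both in $k$ and in the size of the remaining universe, with the two bases chosen to suit the final estimate. A recent variant lets the cost of the extension depend on the sample \cite{Gaspers}.

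We apply this idea in a universe of colored vertices, where each sampled element rules out further elements. The resulting bounds have the form $b^Nc^k$, and they improve when an element can be ruled out in several ways.

Our first case study is the barrier for three colors. For two colors, Byskov, Madsen and Skjernaa \cite{BMS} gave an upper bound of $O(1.8613^n)$ and a lower bound of $105^{n/10}\approx1.5926^n$. Byskov and Eppstein \cite{BE} improved the upper bound to $O(1.7724^n)$. For three colors we know of no earlier bound exponentially below $2^n$. Counting the color classes one after another cannot give such a bound: in a disjoint union of copies of $K_6$, the maximal $3$-colorable sets have $120^{n/6}>2.22^n$ colorings in total. We break the barrier by fixing a small part of the solution, which removes a color from almost every vertex, and then applying our multivariate bound.\footnote{Eppstein \cite{Eppstein} and Byskov \cite{Byskov} proved multivariate bounds for maximal independent sets of size $k$. With $2n$ colored vertices and $k=n/2$, their bounds give exactly $2^n$, so they just fail to suffice here.} For comparison, disjoint copies of $K_7$ give a lower bound of $35^{n/7}>1.66^n$.

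Our second case study is the conjecture. It arose as the basic case of a statement that would imply Levine's conjecture on the hat problem. It is known to hold for $\delta>1/4$, and for regular graphs when $\delta>1/8$ \cite{AFKK,Alon}. To our knowledge it has remained open in general. It is also a question about the sampling step of \cite{FGLS,GL}, since $W$ contains a maximum independent set exactly when its complement extends to a minimum vertex cover. The analyses in \cite{FGLS,GL} follow a single solution, and so they guarantee only an exponentially small success probability. The conjecture would make an exponentially small probability unavoidable. Its version for all $p<1$ would moreover break the $2^n$ barrier for \emph{maximum} $r$-colorable sets, for every $r$.

We show that the conjecture is false for every sampling density $p$. The counterexample is self-contained and does not use our counting bound. It shares with the multivariate method the trading of one parameter against another: each step gives up a little in independence ratio and in sampling density, and in return squares the failure probability.

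\section{Preliminaries}

Graphs are finite and simple. For a vertex $v$ of $G=(V,E)$, we write $N(v)$ for its neighborhood and $N[v]=N(v)\cup\{v\}$. Let $[r]=\{1,\dots,r\}$.

A \emph{list assignment} $L$ gives each vertex a finite, possibly empty, set of colors. An \emph{$L$-coloring} of $A\subseteq V$ is a proper coloring $\chi$ of $G[A]$ with $\chi(v)\in L(v)$ for all $v\in A$. The set $A$ is \emph{$L$-colorable} if it has an $L$-coloring, and \emph{maximal} if no proper superset has one. The \emph{size} of $L$ is
\[
\|L\|=\sum_{v\in V}\max\{|L(v)|,2\}.
\]

We write $H$ for Shannon entropy, with natural logarithms. If $Z$ always lies in a set $\Omega(Y)$ determined by $Y$, then $H(Z\mid Y)\le\E\ln|\Omega(Y)|$. The chain rule, together with the fact that conditioning does not increase entropy, gives
\begin{equation}\label{eq:erasure}
H(Z_1,\dots,Z_m)\ \ge\ \sum_{i=1}^m H\bigl(Z_i\mid (Z_j)_{j\ne i}\bigr).
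\end{equation}
We also use the estimate $\sum_{t\le x}\binom{M}{t}\le(eM/x)^x$ for real $0<x\le M$, and the bounded differences inequality.

\begin{proposition}[\cite{McD}]\label{prop:mcd}
Let $g$ be a function of $n$ independent random variables that changes by at most $1$ when one variable is changed. Then $\Pr[g\ge\E g+\lambda]\le\exp(-2\lambda^2/n)$ for all $\lambda\ge0$.
\end{proposition}

\section{Results}

We begin with the sampling bound. Let $\Omega$ be a finite universe with a binary relation, called \emph{exclusion}, under which every element excludes itself. For $S\subseteq\Omega$ and $\omega\in\Omega$, let $d_S(\omega)$ be the number of elements of $S$ that exclude $\omega$. We call $S$ a \emph{solution} if no element of $S$ excludes a different element of $S$, and $d_S(\omega)\ge1$ for every $\omega\in\Omega$.

\begin{theorem}\label{thm:sampling}
Let $S$ be a random solution of fixed size $k\ge1$, with any distribution. For every $\beta>0$,
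\[
H(S)\ \le\ k\ln\frac1{e\beta}+\beta\cdot\E\sum_{\omega\in\Omega}\frac1{d_S(\omega)}.
\]
\end{theorem}

\noindent
From it we obtain a family of multivariate bounds for list coloring. They count vertex sets, regardless of how many colorings each set has.

\begin{theorem}\label{thm:lists}
Let $0<\beta\le1$, $b=e^{\beta}$ and $c=1/(\beta e^{1+\beta/2})$. For every graph and every list assignment $L$, the number of maximal $L$-colorable sets of size $k$ is at most $b^{\|L\|}c^k$.
\end{theorem}

\noindent
The next theorem breaks the barrier for three colors.

\begin{theorem}\label{thm:three}
There is an $\eps>0$ such that every graph on $n$ vertices has $O((2-\eps)^n)$ maximal $3$-colorable sets.
\end{theorem}

\noindent
The last theorem refutes the conjecture. In its examples the expected loss is not merely sublinear, but tends to zero.

\begin{theorem}\label{thm:counter}
For every $p\in(0,1)$ there are graphs $G_1,G_2,\dots$, where $G_m$ has $n_m$ vertices and $n_m\to\infty$, such that $\alpha(G_m)\ge pn_m/1230$ and a $p$-sample $W$ satisfies
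\[
\Pr\bigl[\alpha(G_m[W])=\alpha(G_m)\bigr]\ \ge\ 1-\exp(-2^m).
\]
Moreover, $\alpha(G_m)-\E[\alpha(G_m[W])]\to0$.
\end{theorem}

\noindent
Taking $p=\frac12$ shows that the conjecture fails for every $\delta\le1/2460$. The linear dependence on $p$ is optimal up to the constant, because $W$ typically has only about $pn_m$ vertices.

\section{Random Sampling and Multivariate Bounds}

This section contains the proofs of Theorems \ref{thm:sampling} and \ref{thm:lists}. In \cite{FGLS,GL}, sampling $t$ elements of a solution of size $k$ from a universe of size $N$ costs a factor
\[
\binom Nt\Big/\binom kt=\prod_{j<t}\frac{N-j}{k-j}.
\]
We replace each numerator by the number of elements that the sample has not yet excluded. Averaging over a random order in an entropy argument goes back to Radhakrishnan \cite{Rad}.

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
Let $s_1,\dots,s_k$ be the elements of $S$ in uniformly random order. Then $H(s_1,\dots,s_k)=H(S)+\ln k!$. Let $\Omega_j$ be the set of elements excluded by none of $s_1,\dots,s_j$. This set is determined by $s_1,\dots,s_j$, and it contains $s_{j+1}$. The chain rule and the inequality $\ln z\le\ln\frac1{e\beta}+\beta z$ give
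\begin{equation}\label{eq:chain}
H(S)\ \le\ \sum_{j=0}^{k-1}\E\ln\frac{|\Omega_j|}{k-j}
\ \le\ k\ln\frac1{e\beta}+\beta\sum_{j=0}^{k-1}\frac{\E|\Omega_j|}{k-j}.
\end{equation}

Now fix $S$ and $\omega\in\Omega$. Given that $\omega\in\Omega_j$, all $d_S(\omega)$ elements excluding $\omega$ are among the $k-j$ elements not yet sampled. So $s_{j+1}$ excludes $\omega$ with probability $d_S(\omega)/(k-j)$. Since $d_S(\omega)\ge1$, exactly one $j\in\{0,\dots,k-1\}$ has $\omega\in\Omega_j\setminus\Omega_{j+1}$. Therefore
\[
\sum_{j=0}^{k-1}\Pr[\omega\in\Omega_j\mid S]\cdot\frac{d_S(\omega)}{k-j}=1.
\]
Divide by $d_S(\omega)$, sum over $\omega$, average over $S$, and substitute into \eqref{eq:chain}.
\end{proof}

In the next proof, each vertex of a solution provides one of two savings. If it cannot be recolored, then its alternative colors are excluded twice. If it can, then the same vertex set has several colorings.

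\begin{proof}[Proof of Theorem \ref{thm:lists}]
Let $\mathcal F$ be the family of maximal $L$-colorable sets of size $k$. We may assume that $k\ge1$ and $\mathcal F\neq\emptyset$. Let $\Omega=\{(v,i):v\in V,\ i\in L(v)\}$. Say that $(w,i')$ excludes $(v,i)$ if $w=v$, or if $i'=i$ and $vw\in E$.

Choose $A\in\mathcal F$ uniformly, and then choose an $L$-coloring $\chi$ of $A$ uniformly. Put $S=\{(v,\chi(v)):v\in A\}$. As $\chi$ is proper, no element of $S$ excludes another one. Every $(v,i)\in\Omega$ with $v\in A$ is excluded by $(v,\chi(v))$. Every $(v,i)\in\Omega$ with $v\notin A$ is excluded as well, since otherwise $v$ could be added to $A$ with color $i$. So $S$ is a solution.

Call $v\in A$ \emph{free} if some color of $L(v)\setminus\{\chi(v)\}$ appears on no neighbor of $v$. Let $f$ be the number of free vertices. For every vertex $v$ we have $\sum_{i\in L(v)}1/d_S(v,i)\le|L(v)|$. If $v\in A$ is not free, then $d_S(v,i)\ge2$ for all $i\ne\chi(v)$, and hence
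\[
\sum_{i\in L(v)}\frac1{d_S(v,i)}\ \le\ \frac{|L(v)|+1}2\ \le\ \max\{|L(v)|,2\}-\frac12.
\]
Thus $\sum_\omega1/d_S(\omega)\le\|L\|-(k-f)/2$, and Theorem \ref{thm:sampling} gives
\begin{equation}\label{eq:colored}
H(S)\ \le\ k\ln\frac1{e\beta}+\beta\|L\|-\frac{\beta k}2+\frac\beta2\,\E f.
\end{equation}

Given $A$ and the colors on $A\setminus\{v\}$, the color $\chi(v)$ is uniform among the colors of $L(v)$ that appear on no neighbor of $v$. There are at least two such colors exactly when $v$ is free. Applying \eqref{eq:erasure} for each fixed $A$, we get $H(\chi\mid A)\ge\ln2\cdot\E f$. Since $S$ and $(A,\chi)$ determine each other, and $\beta/2<\ln2$, it follows from \eqref{eq:colored} that
\[
\ln|\mathcal F|=H(A)=H(S)-H(\chi\mid A)\ \le\ \beta\|L\|+k\Bigl(\ln\frac1{e\beta}-\frac\beta2\Bigr).\qedhere
\]
\end{proof}

\section{Maximal 3-Colorable Subgraphs}

Let $G=(V,E)$ have $n$ vertices. We look for a small part of a solution that dominates most of the graph. If there is one, we apply Theorem \ref{thm:lists}. If there is none, the solution must meet many small disjoint sets. The search is a variant of the procedure of Kleitman and Winston \cite{KW}. A related split into a dense and a sparse case was used for minimal connected dominating sets in \cite{LPS}.

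\subsection{Measure}

We use Theorem \ref{thm:lists} with $\beta=\frac14$. It bounds the number of maximal $L$-colorable sets of size $k$ by $e^{\mu}$, where
\begin{equation}\label{eq:measure}
\mu=\tfrac14\|L\|+w\cdot k\qquad\text{and}\qquad w=\ln4-\tfrac98<0.2613.
\end{equation}
A vertex with three available colors thus has weight $\frac34$, and every other vertex has weight $\frac12$.

\subsection{Algorithm}

Fix an order on $V$. The following procedure takes an arbitrary set $A\subseteq V$ and accesses it only through membership queries.

\begin{enumerate}
\item Set $T=\emptyset$ and $R=V$. At all times, $U$ denotes the set of vertices with no neighbor in $T$.
\item While some vertex of $R$ has at least $500$ neighbors in $U$, remove the first such vertex from $R$ and query it. If it belongs to $A$, add it to $T$.
\end{enumerate}

Each addition to $T$ removes at least $500$ vertices from $U$. So, on termination:
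\begin{itemize}
\item $|T|\le n/500$ and $T=A\setminus R$;
\item every vertex of $R$ has at most $499$ neighbors in $U$.
\end{itemize}
We call $A$ \emph{covered} if $|U|\le n/10$ on termination, and \emph{exposed} otherwise.

\begin{lemma}\label{lem:covered}
At most $(n+1)e^{0.68n}$ maximal $3$-colorable sets of size at most $0.52n$ are covered.
\end{lemma}

\begin{proof}
Let $A$ be such a set, and fix a $3$-coloring $\chi$ of $G[A]$. The pair $(T,\chi|_T)$ corresponds to a subset of $V\times[3]$ of size at most $n/500$. The number of possible pairs is therefore at most $(1500e)^{n/500}\le e^{0.0167n}$.

Define lists on $G-T$ by $L(v)=[3]\setminus\chi(N(v)\cap T)$. They depend only on the pair $(T,\chi|_T)$. The set $A\setminus T$ is $L$-colorable. It is also maximal, because an $L$-coloring of a larger set, combined with $\chi|_T$, would be a $3$-coloring of a proper superset of $A$.

Only vertices of $U$ have lists of size $3$, so $\|L\|\le2.1n$. For each $k\le0.52n$, the measure \eqref{eq:measure} is at most $0.525n+0.1359n$. Summing over the pairs and over $k$ proves the lemma, as $0.0167+0.525+0.1359<0.68$.
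\end{proof}

\begin{lemma}\label{lem:exposed}
At most $2^n\exp(-2^{-11027}n)$ maximal $3$-colorable sets are exposed.
\end{lemma}

\begin{proof}
Choose $A\subseteq V$ uniformly, and condition on a sequence of answers for which the procedure ends with $|U|>n/10$. This fixes $T$, $R$ and $U$, and $A\cap R$ is then a uniformly random subset of $R$. It suffices to show that $A$ is a maximal $3$-colorable set with conditional probability at most $\exp(-2^{-11027}n)$.

A maximal $3$-colorable set meets $N[v]$ for every $v$, since otherwise $v$ could be added. For $v\in U\setminus T$ we have $N[v]\cap T=\emptyset$, so $A$ must meet $Q_v=N[v]\cap R$. There are at least $n/10-n/500\ge n/11$ such vertices $v$.

Each vertex of $R$ lies in $Q_v$ for at most $500$ of them, and hence $\sum_v|Q_v|\le500n$. Consequently, at most $n/22$ of them have $|Q_v|>11000$, and at least $n/22$ have $|Q_v|\le11000$. If one of these sets is empty, the probability is zero.

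Otherwise, each of these small sets intersects at most $11000\cdot500$ of the sets $Q_v$, itself included. We can therefore greedily select at least
\[
\frac{n}{22\cdot11000\cdot500}\ \ge\ 2^{-27}n
\]
pairwise disjoint small sets. The set $A$ misses each of them independently, with probability at least $2^{-11000}$. It meets all of them with probability at most $(1-2^{-11000})^{2^{-27}n}\le\exp(-2^{-11027}n)$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Proposition \ref{prop:mcd}, at most $2^ne^{-0.0008n}$ subsets of $V$ have more than $0.52n$ elements. Every other maximal $3$-colorable set is counted by Lemma \ref{lem:covered} or Lemma \ref{lem:exposed}. The total is at most
\[
2^ne^{-0.0008n}+(n+1)e^{0.68n}+2^n\exp(-2^{-11027}n).
\]
Since $0.68<\ln2$, this is $O((2-\eps)^n)$ for some $\eps>0$.
\end{proof}

\section{More Colors}

With four or more colors, removing one color from each list does not make the bound of Theorem \ref{thm:lists} small enough. A natural alternative is to argue that a random sample always loses a linear part of the optimum. The following proposition shows that this would suffice for the $r$-colorable sets of maximum size.

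\begin{proposition}\label{prop:link}
Fix $r\ge1$. Suppose that there are arbitrarily large graphs $G$, on $n$ vertices, with $2^{n-o(n)}$ maximum $r$-colorable sets. Then there are graphs $\Gamma$ on $rn$ vertices with $\alpha(\Gamma)=(\frac12+o(1))n$ in which a $2^{-1/r}$-sample $W$ satisfies $\E[\alpha(\Gamma[W])]\ge\alpha(\Gamma)-o(n)$.
\end{proposition}

\begin{proof}
Let $a$ be the size of a maximum $r$-colorable set of $G$. From $\binom na\ge2^{n-o(n)}$ we get $a=(\frac12+o(1))n$. For $Y\subseteq V$, let $g(Y)$ be the size of a largest $r$-colorable subset of $Y$. For uniformly random $Y$ we have $\Pr[g(Y)=a]\ge2^{-o(n)}$, so Proposition \ref{prop:mcd} gives $\E g(Y)\ge a-o(n)$.

Let $\Gamma$ be the Cartesian product of $G$ and $K_r$. Its independent sets correspond to the proper $r$-colorings of vertex subsets of $G$, so $\alpha(\Gamma)=a$. The set $Y=\{v:\{v\}\times[r]\subseteq W\}$ is uniformly random, and $\alpha(\Gamma[W])\ge g(Y)$.
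\end{proof}

The conjecture, extended from $p=\frac12$ to all $p<1$, would rule out such graphs $\Gamma$. We now show that it fails for every $p$.

\section{Maximum Independent Sets in Random Samples}

A sample can miss a clique of bounded size altogether, so a disjoint union of such cliques loses a linear part of its independence number. We repair these failures in layers. Each layer combines many copies of the previous graph and tolerates the failure of any one of them. The layering follows the pattern of Elias's iterated codes \cite{Elias}.

\subsection{Measure}

We construct random graphs $\mathbf G_0,\mathbf G_1,\dots$, where $\mathbf G_i$ has $n_i$ vertices and always satisfies $\alpha(\mathbf G_i)\le a_i$. The numbers $n_i$ and $a_i$ are not random. We track the ratio $n_i/a_i$ and the \emph{failure probability}
\[
f_i(p)=\Pr\bigl[\alpha(\mathbf G_i[W])<a_i\bigr],
\]
taken over $\mathbf G_i$ and an independent $p$-sample $W$. One layer will multiply the ratio by at most $1+1/t$ and the sampling density by $1-1/t$, for a parameter $t$. In exchange it will square the failure probability, up to a factor depending only on $t$.

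\subsection{Construction}

Let $t\ge4$ and $q=t^2$. A \emph{point} is an element of $[q]^t$. A \emph{line of direction $j$} is a set of $q$ points that agree in all coordinates except the $j$-th. A \emph{cell} is a point or a line. The number of cells is
\[
M=q^t+tq^{t-1}=(1+1/t)\,q^t.
\]

Suppose that for each cell $z$ we have a graph $H_z$ with $\alpha(H_z)\le a$, and that each vertex of each $H_z$ has a \emph{type} in $[t]$. We form a graph $G$ from the disjoint union of the graphs $H_z$ by adding the following edges.
\begin{enumerate}
\item[(E1)] For any two disjoint lines $\ell$ and $\ell'$, add all edges between $H_\ell$ and $H_{\ell'}$.
\item[(E2)] For each line $\ell$ of direction $j$ and each point $x\in\ell$, add all edges between $H_\ell$ and the vertices of type $j$ in $H_x$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
$\alpha(G)\le(q^t+t-1)\,a$.
\end{lemma}

\begin{proof}
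Let $I$ be an independent set of $G$. It has at most $a$ vertices in each $H_z$, so it suffices to show that it meets at most $q^t+t-1$ of these graphs.

Let $\Lambda$ be the set of lines $\ell$ for which $I$ meets $H_\ell$. By (E1), the lines of $\Lambda$ pairwise intersect. Distinct lines of the same direction are disjoint, so $|\Lambda|\le t$. If $|\Lambda|\le t-1$, we are done.

Otherwise $\Lambda=\{\ell_1,\dots,\ell_t\}$, where $\ell_j$ has direction $j$. For each coordinate $i$, every line $\ell_j$ with $j\ne i$ is constant in coordinate $i$. As these lines pairwise intersect, they all have the same value $x_i$ there. The point $x=(x_1,\dots,x_t)$ thus lies on all $t$ lines. By (E2), $I$ contains no vertex of $H_x$ of any type. So $I$ meets at most $t+(q^t-1)$ of the graphs $H_z$.
\end{proof}

Given $W\subseteq V(G)$, call a cell $z$ \emph{good} if, for every $j\in[t]$, the graph $H_z$ has an independent set of size $a$ that lies in $W$ and has no vertex of type $j$. Otherwise call $z$ \emph{bad}.

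\begin{lemma}\label{lem:repair}
If at most one cell is bad, then $W$ contains an independent set of $G$ of size $(q^t+t-1)\,a$.
\end{lemma}

\begin{proof}
Choose a point $x$ as follows. If a point is bad, let $x$ be that point. If a line is bad, let $x$ be a point not on it. If no cell is bad, let $x$ be arbitrary. In each case, the $t$ lines $\ell_1,\dots,\ell_t$ through $x$ are good, and so are all points $y\ne x$. Here $\ell_j$ has direction $j$. Any two of these lines meet only in $x$, so each $y\ne x$ lies on at most one of them.

From each $H_{\ell_j}$, take an independent set of size $a$ inside $W$. Do the same for each $H_y$ with $y\ne x$, avoiding type $j$ if $y\in\ell_j$. The union has size $(t+q^t-1)\,a$.

The union spans no edge from (E1), because the chosen lines all contain $x$. It spans no edge from (E2), because it avoids $H_x$ and avoids type $j$ at the other points of $\ell_j$.
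\end{proof}

We now iterate. Fix a positive integer $s$, and let $\mathbf G_0=K_s$, $n_0=s$ and $a_0=1$. For $i\ge1$, let
\[
t_i=(i+1)^2,\qquad q_i=t_i^2,\qquad M_i=(1+1/t_i)\,q_i^{t_i}.
\]
We obtain $\mathbf G_i$ from the construction with $t=t_i$ and $a=a_{i-1}$. The graphs $H_z$ are independent copies of $\mathbf G_{i-1}$, and all types are chosen afresh, independently and uniformly from $[t_i]$. Put
\[
n_i=M_in_{i-1}\qquad\text{and}\qquad a_i=(q_i^{t_i}+t_i-1)\,a_{i-1}.
\]
By Lemma \ref{lem:upper} and induction, $\alpha(\mathbf G_i)\le a_i$ holds for every outcome.

\begin{lemma}\label{lem:square}
For all $i\ge1$ and $p\in(0,1)$,
\[
f_i(p)\ \le\ \Bigl(M_i\,t_i\,f_{i-1}\bigl((1-1/t_i)\,p\bigr)\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Fix a cell $z$ and a type $j$. The vertices of $H_z$ that lie in $W$ and do not have type $j$ form a $(1-1/t_i)p$-sample, and this sample is independent of $H_z$. By a union bound over $j$, the cell is bad with probability at most $\rho=t_if_{i-1}((1-1/t_i)p)$.

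Whether $z$ is bad depends only on $H_z$, the types of its vertices, and $W\cap V(H_z)$. These data are independent for different cells. So at least two cells are bad with probability at most $\binom{M_i}2\rho^2\le(M_i\rho)^2$. Now apply Lemma \ref{lem:repair}.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $s=\lceil614/p\rceil$, so that $ps/2\ge307$ and $2s\le1230/p$. The losses of all layers together are bounded, since
\[
\prod_{i=1}^m\Bigl(1-\frac1{t_i}\Bigr)=\frac{m+2}{2(m+1)}\ge\frac12
\qquad\text{and}\qquad
\prod_{i=1}^m\Bigl(1+\frac1{t_i}\Bigr)\le\prod_{i=1}^m\Bigl(1-\frac1{t_i}\Bigr)^{-1}\le2.
\]
As $n_i/a_i\le(1+1/t_i)\,n_{i-1}/a_{i-1}$, we get $n_m/a_m\le2s$, and therefore $a_m\ge pn_m/1230$.

For the failure probability, note that $f_0(p')=(1-p')^s\le e^{-ps/2}$ whenever $p'\ge p/2$. Applying Lemma \ref{lem:square} $m$ times yields
\[
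\ln f_m(p)\ \le\ 2^m\Bigl(-\frac{ps}2+\sum_{i=1}^m2^{1-i}\ln(M_it_i)\Bigr).
\]
We have $M_it_i\le2t_i^{2t_i+1}\le t_i^{3t_i}$ and $\ln t_i=2\ln(i+1)\le i+1$. Hence $\ln(M_it_i)\le3(i+1)^3$. Using $\sum_{j\ge1}j^32^{-j}=26$, we obtain
\[
\sum_{i\ge1}2^{1-i}\ln(M_it_i)\ \le\ 12\sum_{j\ge2}\frac{j^3}{2^j}\ =\ 306.
\]
It follows that $f_m(p)\le\exp(-2^m)$.

By averaging, some outcome $G_m$ of $\mathbf G_m$ satisfies $\Pr[\alpha(G_m[W])<a_m]\le\exp(-2^m)$. This probability is less than $1$ and $\alpha(G_m)\le a_m$, so $\alpha(G_m)=a_m$. Finally, $n_m\to\infty$ and $\ln n_m\le\ln s+3m(m+1)^3$. Thus
\[
0\ \le\ \alpha(G_m)-\E[\alpha(G_m[W])]\ \le\ n_m\exp(-2^m)\ \to\ 0.\qedhere
\]
\end{proof}

\section{Conclusion}

Sampling a colored solution, and bounding its extensions in terms of both the universe and the solution size, breaks the $2^n$ barrier for maximal $3$-colorable sets. On the other hand, sampling need not reduce a linear independence number at all, contrary to the conjecture of Alon, Friedgut, Kalai and Kindler.

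Several questions remain. The constant $\eps$ in Theorem \ref{thm:three} is minute, and we have not tried to optimize it. We do not settle the barrier for four or more colors: Theorem \ref{thm:counter} rules out one method of proof, but gives no lower bound on the number of colorable sets. The independence ratio at which the conjecture begins to hold lies between $1/2460$ and $1/4$. Our counterexamples contain arbitrarily large cliques, and we do not know whether the conjecture holds for graphs of bounded chromatic number. Levine's conjecture itself is not decided by our results.

\end{document}
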